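\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\def\R{\mathbb{R}}
\def\T{^{\sf T}}

\begin{document}

\begin{center}
{\Large\bf Outerplanar nullspace embeddings by Gaussian elimination}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Call a symmetric matrix ``good'' for a graph $G$ if its off-diagonal
entries are negative on the edges and zero elsewhere, and it has
exactly one negative eigenvalue. Lov\'asz and Schrijver proved that
if a 2-connected graph has no good matrix with corank 3, then the
nullspace of every good matrix with corank 2 gives an outerplanar
embedding of it. We give a short, self-contained proof based on
Gaussian elimination. For a graph that is not outerplanar, the proof
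constructs a rational good matrix with corank 3 in polynomial time.
\end{abstract}

\section{Introduction}

This note concerns a theorem of Lov\'asz and Schrijver \cite{LS17},
which reads off a drawing of a graph from the nullspace of a matrix.
Our aim is to derive it from elementary linear algebra and the
spectrum of a cycle.

\medskip

{\bf Matrices on a graph.} Let $G=(V,E)$ be a simple graph with $n$
nodes. A real symmetric $V\times V$ matrix $M$ is a {\it well-signed
$G$-matrix} if, for $i\neq j$, we have $M_{ij}<0$ when $ij\in E$ and
$M_{ij}=0$ otherwise. It is {\it good} if it also has exactly one
negative eigenvalue, counted with multiplicity. The maximum corank of
a good $G$-matrix is denoted by $\kappa(G)$.

\medskip

{\bf Nullspace representations.} If $M$ is a symmetric matrix with
corank $d$, then a choice of basis in $\ker(M)$ gives vectors $u_i$
$(i\in V)$ that span $\R^d$ and satisfy
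\begin{equation}\label{EQ:NULL}
\sum_j M_{ij}u_j=0\qquad(i\in V).
\end{equation}
They form the {\it nullspace representation} defined by $M$. The
elements of $\ker(M)$ are the vectors $(h\T u_i:~i\in V)$ with
$h\in\R^d$. If no $u_i$ is zero, then the vectors $u_i/\|u_i\|$ form
the {\it normalized} representation. A map $V\to\R^2$ is an {\it
outerplanar embedding} if drawing the edges as segments embeds $G$ in
the plane with all nodes on the unbounded face. The main theorem of
\cite{LS17} is the following:
\begin{quote}
For a $2$-connected graph $G$ with $\kappa(G)=2$, every good
$G$-matrix with corank $2$ has a normalized nullspace representation,
and this is an outerplanar embedding of $G$.
\end{quote}
It comes with a polynomial algorithm that finds, for any
$2$-connected graph, an outerplanar embedding or a good matrix with
corank at least $3$. We prove both (Theorem \ref{THM:MAIN} and
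Algorithm \ref{ALG:MAIN}).

\medskip

{\bf Earlier proofs and the Colin de Verdi\`ere number.} The proof in
\cite{LS17} moves the origin through the cell complex cut out by the
edges of the drawing. It studies the set of matrices belonging to
each cell and the closures of these sets, and it needs separate
eigenvalue arguments to exclude zero vectors, coinciding nodes and
crossings.

An older route combines two facts about a $2$-connected graph $G$:
\begin{enumerate}
\item[(A)] If $G$ is not outerplanar, then $\kappa(G)\ge3$.
\item[(B)] If $G$ is outerplanar, then every good $G$-matrix with
    corank $2$ gives an outerplanar embedding.
\end{enumerate}
Fact (B) goes back to \cite{LS99}. Fact (A) follows from the work of
Colin de Verdi\`ere \cite{CdV} on his parameter $\mu\le\kappa$. It
rests on the excluded minors for outerplanarity and on the
minor-monotonicity of $\mu$, whose proof uses the Strong Arnold
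Property and the Implicit Function Theorem (see \cite{HLS}). As noted
in \cite{LS17}, this route gives no evident polynomial algorithm.

\medskip

{\bf The present proof.} We keep the division into (A) and (B), and
prove both parts by eliminating nodes. The main point is a direct
construction for (A). We take a positive definite well-signed matrix
and eliminate all nodes except a suitable cycle and one further node.
Changing entries along the cycle creates two null vectors, and
changing the diagonal entry of the further node creates a third. For
(B), we eliminate a node of degree $2$ and use induction. We need no
cell complex, minor-monotonicity or nodal domain theorem, and not
even the Perron--Frobenius theorem.

Several ingredients are borrowed. Elimination of a node is familiar
from electrical networks, and from the study of $\mu$ under
subdivisions and star--triangle transformations \cite{BC,HLS}. Writing
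a matrix entry as a flow divided by a determinant, as in Lemma
\ref{LEM:CYCLE}, comes from \cite{LS17}. The matrix $P$ in that lemma
occurs in \cite{SS}. Its signature is known from the theory of mixed
volumes \cite{I}, and we rederive it by a deformation like the one
Lov\'asz \cite{L} used for $3$-polytopes. Lemma \ref{LEM:HAM} is the
standard argument behind the characterization of outerplanar graphs by
Chartrand and Harary \cite{CH}.

\section{$G$-matrices}

\subsection{Eliminating a node}

Let $M$ be a symmetric $V\times V$ matrix with $M_{vv}>0$. To {\it
eliminate} $v$ is to pass to the Schur complement $M/v$, given by
\begin{equation}\label{EQ:SCHUR}
(M/v)_{ij}=M_{ij}-\frac{M_{iv}M_{vj}}{M_{vv}}\qquad(i,j\neq v).
\end{equation}

\begin{lemma}\label{LEM:ELIM}
{\rm(a)} The matrices $M$ and $M/v$ have the same number of negative
eigenvalues, and deleting coordinate $v$ maps $\ker(M)$ bijectively
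onto $\ker(M/v)$.

\smallskip

{\rm(b)} If $M$ is a well-signed $G$-matrix, then $M/v$ is
well-signed for the graph obtained from $G-v$ by making the neighbors
of $v$ pairwise adjacent.
\end{lemma}

\begin{proof}
Let $x'$ arise from $x\in\R^V$ by deleting $x_v$. Then
\[
x\T Mx=(Mx)_v^2/M_{vv}+(x')\T(M/v)x'.
\]
Since $x\mapsto((Mx)_v,x')$ is an invertible change of variables, (a)
follows by Sylvester's law of inertia. For (b), note that the term
subtracted in \eqref{EQ:SCHUR} is positive if $i$ and $j$ are both
neighbors of $v$, and zero otherwise.
\end{proof}

\subsection{Matrices on a cycle}

Call a cyclic sequence $u_1,\dots,u_k$ of nonzero vectors in $\R^2$ a
{\it fan} if the angles from $u_i$ to $u_{i+1}$, all measured in the
same sense of rotation, lie in $(0,\pi)$ and add up to $2\pi$.
(Indices are taken modulo $k$.) For example, the vertices of a convex
polygon with the origin in its interior form a fan.

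\begin{lemma}\label{LEM:CYCLE}
Let $C$ be the cycle $1,\dots,k$, let $u_1,\dots,u_k$ be a fan, and
let $A$ be any symmetric $k\times k$ matrix. Then there is a
well-signed $C$-matrix $B$ such that $A+B$ has exactly one negative
eigenvalue, corank $2$, and nullspace representation $u$.
\end{lemma}

\begin{proof}
After a reflection, we may assume that $\det(u_i,u_{i+1})>0$ for all
$i$. The numbers $\tau_i=\sum_jA_{ij}\det(u_i,u_j)$ add up to $0$,
because $A$ is symmetric. So for any $s\in\R$, the numbers
$f_i=s+\tau_1+\dots+\tau_i$ satisfy $f_i-f_{i-1}=\tau_i$ for all $i$
modulo $k$. Put
\[
B_{i,i+1}=B_{i+1,i}=-\frac{f_i}{\det(u_i,u_{i+1})},
\]
and let the other off-diagonal entries of $B$ be $0$. Then
\[
\det\Bigl(u_i,\ \sum_{j\neq i}(A+B)_{ij}u_j\Bigr)=\tau_i-f_i+f_{i-1}=0,
\]
so there are unique diagonal entries $B_{ii}$ for which
\begin{equation}\label{EQ:AB}
\sum_j(A+B)_{ij}u_j=0\qquad(i=1,\dots,k).
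\end{equation}
The construction is linear in $(A,s)$. Hence $B=B_0+sP$, where $B_0$
does not depend on $s$, and $P$ is the well-signed $C$-matrix obtained
for $A=0$ and $s=1$.

A vector in $\ker(P)$ is determined by two consecutive entries, so by
\eqref{EQ:AB}, $P$ has corank exactly $2$ for every fan. Its
signature therefore stays constant while we move the lengths of the
$u_i$ linearly to $1$ and the angles linearly to $\theta=2\pi/k$. At
the end, $P$ is a circulant matrix with eigenvalues
$2(\cos\theta-\cos j\theta)/\sin\theta$ for $j=0,\dots,k-1$. Thus $P$
has one negative and $k-3$ positive eigenvalues.

For large $s$, the matrix $B$ is well-signed, and since
$(A+B)/s\to P$, the matrix $A+B$ has at least one negative and at
least $k-3$ positive eigenvalues. The remaining two are $0$ by
\eqref{EQ:AB}.
\end{proof}

\subsection{Matrices with corank 3}

An {\it obstruction} in $G$ consists of a cycle $C$ and a component
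$K$ of $G-V(C)$ such that no edge of $C$ contains all the neighbors
of $K$ on $C$. In other words, $K$ has at least three neighbors on
$C$, or two nonconsecutive ones.

\begin{prop}\label{PROP:THREE}
If $G$ has an obstruction, then there is a good $G$-matrix with
corank $3$.
\end{prop}

\begin{proof}
Let $(C,K)$ be an obstruction, where $C$ is the cycle $1,\dots,k$,
and choose a node $v$ of $K$. Let $L$ be the well-signed $G$-matrix
with $-1$ on the edges and $n$ on the diagonal. It is positive
definite, and elimination preserves this property, so we can eliminate
the nodes outside $V(C)\cup\{v\}$ one by one. We obtain a matrix
\[
\begin{pmatrix}A&-y\\-y\T&\delta\end{pmatrix},
\]
whose last row and column belong to $v$. By Lemma \ref{LEM:ELIM}(b)
we have $y\ge0$. Moreover, $y_i>0$ for each neighbor $i$ of $K$ on
$C$, since a path from $v$ to $i$ through $K$ shrinks to an edge.

Let $p_1,\dots,p_k$ be the vertices of a convex $k$-gon, in cyclic
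order. No edge of $C$ contains the support of $y$, so
$q=\sum_iy_ip_i/\sum_iy_i$ is an interior point of the polygon. Hence
the vectors $u_i=p_i-q$ form a fan with $\sum_iy_iu_i=0$. Take $B$
from Lemma \ref{LEM:CYCLE}, and put $N=A+B$. Then $y$ is orthogonal
to $\ker(N)$, and so $y=Nz$ for some $z\in\R^k$.

Let $M$ arise from $L$ by adding $B$ to the $V(C)\times V(C)$ block
and $z\T Nz-\delta$ to the entry $(v,v)$. This is a well-signed
$G$-matrix. The rows and columns of the eliminated nodes have not
changed, so the same eliminations apply to $M$, and they give
\[
\begin{pmatrix}N&-Nz\\-z\T N&z\T Nz\end{pmatrix}.
\]
This is the matrix of the quadratic form
$(x,t)\mapsto(x-tz)\T N(x-tz)$, so it has one negative eigenvalue and
corank $3$. By Lemma \ref{LEM:ELIM}(a), so does $M$.
\end{proof}

\section{2-dimensional nullspace representations}

\subsection{Cycles without crossing chords}

Two chords $ac$ and $bd$ of a cycle {\it cross} if $a,b,c,d$ are
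distinct and occur on the cycle in this order.

\begin{lemma}\label{LEM:HAM}
Every $2$-connected graph $G$ has an obstruction or a Hamiltonian
cycle without crossing chords.
\end{lemma}

\begin{proof}
Start with any cycle $C$. If it is not Hamiltonian, take a component
$K$ of $G-V(C)$. By $2$-connectivity, $K$ has at least two neighbors
on $C$. Unless $(C,K)$ is an obstruction, these are the two ends of an
edge of $C$, and we lengthen $C$ by replacing this edge with a path
through $K$. Repeating this, we may assume that $C$ is Hamiltonian.

If chords $ac$ and $bd$ cross, consider the cycle formed by $ac$ and
the arc of $C$ from $c$ through $d$ to $a$. The remaining nodes
include $b$ and form a single component, which is adjacent to $a$,
$c$ and $d$. This is an obstruction.
\end{proof}

\begin{prop}\label{PROP:FAN}
Let $1,\dots,n$ be a Hamiltonian cycle of $G$ without crossing
chords, and let $u$ be the nullspace representation defined by a good
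$G$-matrix $M$ with corank $2$. Then $u_1,\dots,u_n$ is a fan.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=3$, then $M$ has rank $1$, and as it
is good, $M=-yy\T$ for a positive vector $y$. So $\sum_iy_iu_i=0$.
Since the $u_i$ span $\R^2$, they are the vertices of a triangle with
the origin in its interior.

Let $n\ge4$. Then $G$ has two nonadjacent nodes $v$ and $w$ of degree
$2$. (Extend the chords to a triangulation of the $n$-gon. At least
two of its $n-2$ triangles contain two sides of the polygon each; take
the nodes where these pairs of sides meet.) We may assume that
$M_{vv}\ge M_{ww}$. Let $a$ and $b$ be the neighbors of $v$. By
\eqref{EQ:NULL},
\begin{equation}\label{EQ:EAR}
M_{vv}u_v=|M_{va}|\,u_a+|M_{vb}|\,u_b.
\end{equation}

{\bf Case 1.} Suppose that $M_{vv}>0$. By Lemma \ref{LEM:ELIM}, $M/v$
is a good matrix with corank $2$ for the graph $G-v$ with the edge
$ab$ added if necessary, and its nullspace representation is the
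restriction of $u$. Skipping $v$ gives a Hamiltonian cycle of this
graph without crossing chords. So by induction the $u_i$ with
$i\neq v$ form a fan, in which $u_a$ and $u_b$ are consecutive. By
\eqref{EQ:EAR}, $u_v$ lies strictly inside the angle between them, and
inserting it gives a fan again.

\smallskip

{\bf Case 2.} Suppose that $M_{vv}\le0$. Choose a vector $x\neq0$
that is supported on $\{v,w\}$ and orthogonal to the eigenvector of
the negative eigenvalue of $M$. Then $x$ is a combination of
eigenvectors with nonnegative eigenvalues, while
$x\T Mx=M_{vv}x_v^2+M_{ww}x_w^2\le0$. Hence $Mx=0$, which means that
the nonzero columns $v$ and $w$ of $M$ are proportional. It follows
that $M_{vv}=0$ (as $M_{vw}=0$), that $w$ is adjacent to $a$ and $b$,
and that $x_vx_w<0$. In particular, the Hamiltonian cycle is
$v,a,w,b$.

Write $x_i=h\T u_i$ with $h\in\R^2$. Then $u_a$ and $u_b$ lie on the
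line $h^\perp$, while $u_v$ and $u_w$ lie strictly on opposite sides
of it. We cannot have $u_a=u_b=0$: equation \eqref{EQ:NULL} at $a$
would make $u_v$ and $u_w$ parallel, and $u$ would not span $\R^2$.
So by \eqref{EQ:EAR}, $u_a$ and $u_b$ are nonzero and point in
opposite directions. Thus $u_v,u_a,u_w,u_b$ is a fan.
\end{proof}

\subsection{Outerplanar nullspace embeddings}

\begin{theorem}[Lov\'asz and Schrijver]\label{THM:MAIN}
Let $G$ be a $2$-connected graph that has no good $G$-matrix with
corank $3$, as is the case when $\kappa(G)=2$. Let $u$ be the
nullspace representation defined by any good $G$-matrix with corank
$2$. Then all $u_i$ are nonzero, and $i\mapsto u_i/\|u_i\|$ is an
outerplanar embedding of $G$.
\end{theorem}

\begin{proof}
By Proposition \ref{PROP:THREE}, $G$ has no obstruction, so by Lemma
\ref{LEM:HAM} it has a Hamiltonian cycle without crossing chords. By
Proposition \ref{PROP:FAN}, the $u_i$ are nonzero, and the points
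$u_i/\|u_i\|$ are distinct and follow each other on the unit circle in
the order of this cycle. Hence the edges are drawn as chords of the
circle that meet only in common endpoints. The exterior of the circle
lies in the unbounded face, so every node is incident with that face.
\end{proof}

\subsection{Algorithm}

The proof can be carried out in polynomial time, in exact rational
arithmetic.

\begin{alg}\label{ALG:MAIN} ~

{\it Input:} a $2$-connected graph $G$.

{\it Output:} an outerplanar embedding of $G$, or a rational good
$G$-matrix with corank $3$.
\end{alg}

Follow the proof of Lemma \ref{LEM:HAM}, which lengthens the cycle
fewer than $n$ times. If it ends with a Hamiltonian cycle $1,\dots,n$
without crossing chords, return the embedding $i\mapsto(i,i^2)$. (By
Proposition \ref{PROP:FAN}, the normalized nullspace representation of
any good matrix with corank $2$ would also do.) If it ends with an
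obstruction, return the matrix $M$ of Proposition \ref{PROP:THREE},
computed with $p_i=(i,i^2)$.

It remains to specify $s$ in Lemma \ref{LEM:CYCLE}. Let $U$ be the
matrix with columns $u_1,\dots,u_k$. Its rows form a basis of
$\ker(P)$, so $Q=P+U\T U$ is nonsingular, and every nonzero eigenvalue
of $P$ is an eigenvalue of $Q$. Write $|X|=\sum_{i,j}|X_{ij}|$, which
is an upper bound on the spectral norm of $X$. The nonzero eigenvalues
of $sP$ have absolute value at least $s/|Q^{-1}|$, and adding $A+B_0$
moves each eigenvalue by at most $|A+B_0|$. Therefore
\[
s=1+\sum_i|\tau_i|+|Q^{-1}|\cdot|A+B_0|
\]
preserves their signs, and it also makes every $f_i$ positive, as
required. Apart from evaluating explicit formulas, we thus perform
three Gaussian eliminations: one to find $A$, $y$ and $\delta$, one to
invert $Q$, and one to solve $Nz=y$. Over the rationals, Gaussian
elimination takes time polynomial in the bit length of its input
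\cite{E}.

\begin{remark}
Proposition \ref{PROP:FAN} has a converse. Apply Lemma
\ref{LEM:CYCLE} to the Hamiltonian cycle, taking for $A$ any
well-signed $G$-matrix. This shows that every fan $u_1,\dots,u_n$ is
the nullspace representation defined by some good $G$-matrix with
corank $2$.
\end{remark}

\end{document}
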